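# Online Assortment Optimization with Consecutive Stays under Markov Chain Choice: A 0.477-Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider online assortment optimization with consecutive stays, arbitrary product capacities, fixed-type Bernoulli arrivals, and Markov chain choice. Zhang, Li, and Huh (2026) obtained a ratio of $(1-1/e)/2\approx0.316$ against the optimal online policy. We raise the ratio to $0.477$. When no product can sell with probability above $1/60$ in a single period, the same policy attains $1/2-\varepsilon$. The improvement has two sources. The first is a relaxation that allows at most one unit of fractional sales along every customer path, and which we approximate to any fixed accuracy in polynomial time. The second is a rounding theorem that handles customer substitution and virtual updates together, so that their losses no longer multiply. The factor $1/2$ is best possible for this rounding theorem.

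## 1. Introduction

A hotel room or train seat sold for a stay must be free on every night or leg of that stay. Each booking therefore fragments the remaining capacity. When customers choose among products, the platform can steer this fragmentation only through the assortments it offers.

The known constant-factor policies for this problem keep a *virtual* calendar for each physical unit and update the calendars independently. Every real sale must fall on a unit whose calendar is updated. Under Markov chain choice, independent updates may be too infrequent to cover all purchases. Zhang, Li, and Huh (2026), henceforth ZLH, resolve this by offering nothing with probability $1/e$. They also lose a factor $1/2$ to substitution, which gives $(1-1/e)/2$. They show that each factor is sharp on its own and leave the tightness of the product open. We show that most of the first loss can be avoided.

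### 1.1 Literature Review

Three lines of work are relevant.

(i) **Consecutive stays.** Hu and Wu (2026) introduced the interval flows and virtual calendars used here, extending the proposal-discarding method of Braverman et al. (2025). They proved a ratio of $0.271$ under multinomial logit (MNL) choice. ZLH improved this to $1/2$ and treated Markov chain choice with multiple copies. We use their coupling of purchases with updates unchanged. To our knowledge, theirs is the best previous guarantee under Markov chain choice.

| Dimension | ZLH | This paper |
|---|---|---|
| Relaxation | Sales-based | Path-based |
| Coupling conditions | Enforced by a gate | Constraints on the offer |
| Markov chain guarantee | $0.316$ | $0.477$ |
| Preprocessing | One linear program | Logarithmically many larger programs |

(ii) **Markov chain choice.** The model is due to Blanchet, Gallego, and Goyal (2016). Feldman and Topaloglu (2017) describe its purchase probabilities by flow equations. Ma (2023) compares assortments with general stopping policies, a viewpoint we also take.

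(iii) **Rounding.** Our analysis is a monotone contention-resolution argument in the sense of Chekuri, Vondrák, and Zenklusen (2014). Passing to Poisson variables is familiar from Bruggmann and Zenklusen (2022). Attenuating all candidates to a common success rate appears in Alaei (2014) and in ZLH. Our use of sampled bits to track a path that revisits products resembles distinct-element counting (Flajolet and Martin 1985).

### 1.2 Main Results and Contributions

- **A path-based relaxation.** We compute interval flows whose sales can be spread over customer paths, with at most one unit on each path, while retaining nearly all of the optimal online revenue (Proposition 1).
- **Revenue extraction subject to the coupling conditions.** A fraction $0.4775$ of this revenue can be earned without a gate. The fraction is $1/2$ for small purchase probabilities, which is sharp (Theorem 2 and Proposition 2).
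- **Improved guarantees.** Together these give Theorem 1. We do not obtain $1/2$ for every Markov chain, and the preprocessing time is a polynomial of very high degree. Remark 1 gives a much cheaper variant with ratio $0.387$.

## 2. Model and Benchmark

### 2.1 Multi-Capacity System and Consecutive Stays

There are $M$ products, $N$ service slots, and $T$ booking periods. Product $i$ has $C_i$ copies, where $1\le C_i\le T$ without loss of generality. Let $\mathcal K$ be the set of all copies and $i(k)$ the product of copy $k$. All slots of all copies are initially free.

In period $t$, a customer arrives with probability $p_t$ and requests a known interval $I_t\subseteq[1,N]$. Before seeing whether she arrives, the platform selects an assortment of products, each having a copy free throughout $I_t$. A purchase of $i$ earns $r_{ti}\ge0$ and permanently reserves $I_t$ on one such copy. All data are rational and known in advance, and periods are independent.

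### 2.2 Markov Chain Choice

The customer follows a transient Markov chain on the products, with transition matrix $Q_t$. She buys the first offered product she visits, if there is one. We absorb $p_t$ into the initial vector $\lambda_t$, so that all probabilities are unconditional.

A *path* $\gamma$ is the finite, possibly empty, sequence of products she would visit if nothing were offered. A *history* $h\preceq\gamma$ is a nonempty prefix, and $P(h)$ is the probability that the path begins with $h$. Let $a_{ti}$ be the probability that the path visits $i$. This is the largest probability with which $i$ can sell in period $t$. The platform never observes paths.

### 2.3 Performance Benchmark and Main Result

Let $V^\pi$ be the expected revenue of a feasible nonanticipative policy $\pi$, and let $V^{\rm on}=\sup_\pi V^\pi$.

**Theorem 1 (Approximation guarantees).** *For every fixed $\varepsilon>0$, there is a feasible nonanticipative policy $\pi$, running in expected polynomial time, such that:*

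*(i) $V^\pi\ge(0.4775-\varepsilon)V^{\rm on}$ for every instance under Markov chain choice;*

*(ii) $V^\pi\ge(1/2-\varepsilon)V^{\rm on}$ whenever $a_{ti}\le1/60$ for all $t$ and $i$.*

*Both bounds hold for arbitrary capacities.*

## 3. Path-Based Fluid Relaxation

### 3.1 Interval Flows and Claims

An *interval flow* consists of numbers $x_{tk}(J)$ and $y_{tk}(J)$, for intervals $J\subseteq[1,N]$, satisfying

$$
\begin{gathered}
0\le y_{tk}(J)\le x_{tk}(J)\mathbf 1\{I_t\subseteq J\},\qquad x_{1k}(J)=\mathbf 1\{J=[1,N]\},\\
x_{t+1,k}(J)=x_{tk}(J)-y_{tk}(J)+\sum_{J'}y_{tk}(J').
\end{gathered}\tag{1}
$$

The sum is over those $J'\supseteq I_t$ for which $J$ is a component of $J'\setminus I_t$. Every policy induces an interval flow: $x_{tk}(J)$ is the probability that $J$ is a maximal free interval of $k$, and $y_{tk}(J)$ is the probability of a sale from it.

An *option* in period $t$ is a pair $o=(k,J)$ with $J\supseteq I_t$. We write $x_{to}$, $y_{to}$, and $i(o)=i(k)$.

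**Lemma 1 (Hu and Wu 2026; ZLH, Lemma 5).** *Fix an interval flow and give each copy an initially free virtual calendar. Call $(k,J)$ active if $J$ is a maximal free interval of the calendar of $k$. In period $t$, remove $I_t$ from each active option $o$ independently with probability $y_{to}/x_{to}$. Then the calendars are independent, and $o$ is active in period $t$ with probability $x_{to}$.*

Indeed, by induction the interval probabilities obey (1). A copy has at most one active option, since only one maximal free interval can contain $I_t$.

Fix a period and drop its index. A *claim system* for $(x,y)$ assigns a number $\psi_o(h)\ge0$ to each option $o$ and each history $h$ ending at $i(o)$. For all $o$ and $\gamma$, it must satisfy

$$
\sum_{h\preceq\gamma}\psi_o(h)\le x_o,\qquad
\sum_hP(h)\psi_o(h)\le y_o,\qquad
\sum_{o'}\sum_{h\preceq\gamma}\psi_{o'}(h)\le1. \tag{2}
$$

Its value is $\operatorname{val}(\psi)=\sum_o r_{i(o)}\sum_hP(h)\psi_o(h)$. The last inequality in (2) says that a customer buys at most once, whatever her path.

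**Proposition 1 (Approximating the relaxation).** *Fix a rational $\eta\in(0,1/4)$. A randomized algorithm returns, in expected polynomial time, an interval flow that admits claim systems $\psi_1,\dots,\psi_T$ with*

$$
\mathbb E\sum_t\operatorname{val}(\psi_t)\ge(1-4\eta)V^{\rm on}.
$$

The claim systems are needed only in the analysis. We describe the algorithm next and prove the proposition in Appendix A.

### 3.2 Tractability

For a transient chain $(\lambda,Q)$, let $\phi_v(S)$ be the probability that the chain enters the set $S$ and first does so at state $v$. Define

$$
\mathcal Z=\{\zeta\ge0:\ \zeta+f=\lambda+Q^{\mathsf T}f\text{ for some }f\ge0\}.
$$

The following facts are standard; compare Feldman and Topaloglu (2017). Appendix A includes a proof.

**Lemma 2 (Stopping polytope).**

*(i) For every randomized stopping time, possibly infinite, the vector of probabilities of stopping at each state lies in $\mathcal Z$.*

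*(ii) Every $\zeta\in\mathcal Z$ is a convex combination of vectors $\phi(S)$ with $S\subseteq\operatorname{supp}\zeta$. For rational data, such a combination can be found in polynomial time.*

*(iii) Let $\mathcal E$ be an event that holds for a path whenever it holds for one of its suffixes. Then $\sum_v\zeta_v\mathbb P_v(\mathcal E)\le\mathbb P(\mathcal E)$ for all $\zeta\in\mathcal Z$, where $\mathbb P_v$ refers to the chain started at $v$.*

The algorithm runs for $K=\lceil\ln(2TM/\eta^2)/(2\eta^4)\rceil$ rounds. In round $j$, the period-$t$ chain carries $j-1$ extra bits, each determined by the history. Let $\mathcal Z_t^j$ and $\phi_t^j$ refer to this augmented chain. Round $j$ has three steps.

1. Maximize $\sum_{t,o}r_{t,i(o)}y_{to}$ over interval flows and vectors $\zeta_{to}$. Here $\zeta_{to}$ is supported on augmented states with product $i(o)$, and
$$
\|\zeta_{to}\|_1=y_{to},\qquad \zeta_{to}\in x_{to}\mathcal Z_t^j,\qquad \sum_o\zeta_{to}\in\mathcal Z_t^j. \tag{3}
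$$
This is a linear program. Call the optimal flow $(x^j,y^j)$.

2. Using Lemma 2(ii), write $\zeta_{to}=\sum_S\mu_{toS}\,\phi^j_t(S)$ with $\mu\ge0$ and $\sum_S\mu_{toS}=x^j_{to}$.

3. For each $t$, sample each pair $(o,S)$ independently with probability $\eta\mu_{toS}$. Append a bit that switches permanently to one when the chain first enters a sampled set.

The output is the average of the $K$ flows. Every chain has at most $M2^K=(TM/\eta)^{O(\eta^{-4})}$ states, and its nonzero probabilities are entries of $\lambda_t$ or $Q_t$. The running time is therefore polynomial for fixed $\eta$.

## 4. Revenue Extraction under Markov Chain Choice

Fix a period. For $\alpha\in\mathbb R_+^{\mathcal K}$, let $F(\alpha)$ be the maximum of $\sum_kr_{i(k)}q_k$ over $q\ge0$ subject to

$$
\Big(\sum_{k:\,i(k)=i}q_k\Big)_{i}\in\mathcal Z,\qquad
\sum_{k\in A}q_k\le1-\prod_{k\in A}(1-\alpha_k)^+\quad(A\subseteq\mathcal K). \tag{4}
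$$

The first condition says that a random assortment produces the sales $q$. The second is the Hall-type condition of ZLH. It says that independent updates with probabilities $\alpha_k$ can cover those sales.

Let the copies be independent, each with at most one active option, and let $o$ be active with probability $x_o$. Set $\alpha_k=y_o/x_o$ if $o$ is the active option of $k$, and $\alpha_k=0$ if $k$ has none.

**Theorem 2 (Revenue extraction without a gate).** *Every claim system $\psi$ for $(x,y)$ satisfies*

$$
\mathbb E F(\alpha)\ge c\operatorname{val}(\psi)
$$

*with $c=0.4775$. If $a_i\le1/60$ for all $i$, this holds with $c=1/2$.*

### 4.1 Proof of Theorem 2

We first replace the copies by the points of a Poisson process. We then divide each customer among the points on her path, limiting a point's share when many paths contain later-ranked points. These limits enforce the Hall conditions. Finally, we attenuate the shares so that every claim is served at rate $c$.

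#### 4.1.1 Reduction to a Poisson Process

Let $\Pi$ be a unit-rate Poisson process on $\{(o,\omega):0\le\omega<x_o\}$. We use the Mecke formula (Last and Penrose 2017, Theorem 4.1): for measurable $f\ge0$,

$$
\mathbb E\sum_{z\in\Pi}f(z,\Pi)=\int\mathbb E f(z,\Pi\cup\{z\})\,dz .
$$

We write $\mathbb E_z$ for expectation with $z$ added to $\Pi$.

Put $L_o(h)=\sum_{h'\prec h}\psi_o(h')$, summing over strict prefixes, and fix an order of the options. A point $z=(o,\omega)$ *claims* $h$ if $0\le\omega-L_o(h)<\psi_o(h)$. Its *rank* there is

$$
u(z,h)=\sum_{o'}L_{o'}(h)+\sum_{o'<o}\psi_{o'}(h)+\omega-L_o(h).
$$

A point claims at most one prefix of a path $\gamma$, in which case we also say that it claims $\gamma$. By (2), rank maps the potential points claiming $\gamma$ bijectively onto an initial segment of $[0,1]$, preserving measure. Ranks increase along the path.

Let $m_z$ be the probability that $z$ claims a random path, so $m_z\le a_{i(o)}$. Let $\widehat\alpha_k$ be the sum of $m_z$ over the points of $\Pi$ belonging to copy $k$.

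**Lemma 3 (Poisson comparison).** $\mathbb EF(\alpha)\ge\mathbb EF(\widehat\alpha)$.

*Proof.* The right-hand sides in (4) are concave and nondecreasing in each single coordinate $\alpha_k$, and hence so is $F$. Both random vectors have independent coordinates, so we may replace one coordinate at a time.

It therefore suffices to consider a concave nondecreasing $f$ with $f(0)=0$. By (2), $\int_0^{x_o}m_{(o,\omega)}\,d\omega\le y_o$. Summing over the options and points of copy $k$ gives

$$
\mathbb Ef(\alpha_k)=\sum_ox_of(y_o/x_o)\ge\int f(m_z)\,dz=\mathbb E\sum_zf(m_z)\ge\mathbb Ef(\widehat\alpha_k).
$$

The first inequality is Jensen's, and the second is subadditivity of $f$. ∎

#### 4.1.2 Allocation along a Path

We use two functions $\kappa,d$ on $[0,1]$. For $c=0.4775$, take

$$
\kappa(\rho)=\frac{8-5\rho}{9},\qquad d(\rho)=\frac{1+\rho}{9}. \tag{5}
$$

For $c=1/2$, where all $m_z\le1/60$, take

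$$
\kappa(\rho)=1-\frac{161}{160}\rho+\frac38\rho^2,\qquad
d(\rho)=\begin{cases}\rho-\rho^2,&\rho\le1/2,\\ 1/4,&\rho\ge1/2.\end{cases} \tag{6}
$$

Let $H=\kappa+d$. In both cases $\kappa$ and $H$ are nonincreasing, $d$ is nondecreasing, $H(0)=1$, and

$$
d(1)\le\min\{\kappa(1),c\}. \tag{7}
$$

The function $\kappa$ will limit the share of a single point, and $H$ the total share of several points.

Let $\rho(u,\Pi)$ be the probability that a random path is claimed by some point of $\Pi$ with rank at least $u$. If $z\in\Pi$ claims $h$, its *congestion* and *cap* at $h$ are

$$
\rho_z=\rho\big(u(z,h),\Pi\setminus\{z\}\big),\qquad \kappa_z=\min\{\theta(z,h),\kappa(\rho_z)\}.
$$

The numbers $\theta(z,h)\in[c,1]$ do not depend on $\Pi$ and will be chosen later. For a set $B\subseteq\Pi$ of points claiming a common path, define

$$
R(B)=\min\Big\{\sum_{b\in B}\kappa_b,\ \inf_{0\le\nu\le1}\Big[H(\nu)+\sum_{b\in B:\,\rho_b<\nu}\kappa_b\Big]\Big\}. \tag{8}
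$$

Let $B_z$ be the set of points of $\Pi$ claiming that path with rank below that of $z$. The *share* of $z$ is

$$
\sigma_z(h)=R(B_z\cup\{z\})-R(B_z).
$$

It depends on the path only through $h$.

**Lemma 4 (Properties of the shares).**

*(i) We have $\sigma_z=\min\{\theta(z,h),\bar\sigma_z\}$, where $\bar\sigma_z\in[0,1]$ is the share obtained with $\theta(z,h)=1$. Moreover, $\bar\sigma_z$ is continuous and nonincreasing in the $\theta$-values of $B_z$.*

*(ii) If a nonempty set $A\subseteq\Pi$ claims a common path, then $\sum_{z\in A}\sigma_z\le H(\min_{z\in A}\rho_z)$. Also $\sigma_z\le\kappa(\rho_z)$.*

*(iii) For fixed $B$, adding a point to $\Pi$ cannot increase $R(B)$.*

*Proof.* For $z\notin B$, let $X$ be the infimum of the bracket in (8) over $\nu\le\rho_z$. Let $Y$ be the infimum of all the other terms, including $\sum_{b\in B}\kappa_b$. Then $R(B)=\min\{X,Y\}$ and $R(B\cup\{z\})=\min\{X,Y+\kappa_z\}$, so

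$$
R(B\cup\{z\})-R(B)=\min\{\kappa_z,(X-Y)^+\}.
$$

Now raise one cap $\kappa_b$. If $\rho_b\ge\rho_z$, then $X$ is unchanged and $Y$ does not fall. If $\rho_b<\rho_z$, then $Y$ rises by the full amount and $X$ by no more. Thus $X-Y$ is nonincreasing in $\kappa_b$, which gives (i).

Setting the caps outside $A$ to zero, with congestions held fixed, can therefore only raise the shares in $A$. Those shares then telescope to $R(A)$. Taking $\nu=\min_{z\in A}\rho_z$ gives (ii).

Adding a point can only raise congestions, and every term in (8) is nonincreasing in them. This gives (iii). ∎

Define $q_z=\sum_hP(h)\sigma_z(h)$, summing over the histories claimed by $z$.

**Lemma 5 (Hall conditions).** *For every realization of $\Pi$ and every $A\subseteq\Pi$,*

$$
\sum_{z\in A}q_z\le1-\prod_{z\in A}(1-m_z).
$$

**Lemma 6 (Congestion bound).** *For $u\in[0,1]$ and $\rho=\rho(u,\Pi)$,*

$$
\mathbb E\big[\kappa(\rho)+(1-e^{-u})d(\rho)\big]\ge c(1+u).
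$$

These two lemmas are proved in Appendix B.

#### 4.1.3 Attenuation to Match the Targets

**Lemma 7 (Balanced shares).** *There is a choice of $\theta$ such that $\mathbb E_z\sigma_z(h)=c$ whenever $z$ claims $h$.*

*Proof.* Start from $\theta^0\equiv c$. Let $\theta^{n+1}(z,h)$ be the least $\vartheta\in[0,1]$ with $\mathbb E_z\min\{\vartheta,\bar\sigma_z(\theta^n)\}\ge c$, or $1$ if there is none. Then $\theta^1\ge\theta^0$, and Lemma 4(i) shows inductively that the sequence is nondecreasing. By continuity and bounded convergence, its limit $\theta$ satisfies

$$
\mathbb E_z\sigma_z=\min\{c,\mathbb E_z\bar\sigma_z\}. \tag{9}
$$

It remains to show that $\mathbb E_z\bar\sigma_z\ge c$. Let $u=u(z,h)$. When $z$ is added to $\Pi$, its congestion is $\rho=\rho(u,\Pi)$. Lemma 4(iii), telescoping, the Mecke formula, and (9) give

$$
\mathbb E_zR(B_z)\le\mathbb ER(B_z)=\mathbb E\sum_{b\in B_z}\sigma_b\le cu. \tag{10}
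$$

Next evaluate (8) on $B_z\cup\{z\}$ with $\kappa_z=\kappa(\rho)$.

- A term with $\nu\le\rho$ is at least $H(\rho)$.
- A term with $\nu>\rho$ is at least $H(1)+\kappa(\rho)\ge H(\rho)$, by (7).
- The sum of the caps is at least $\kappa(\rho)$. By (7), it is at least $H(\rho)$ if $B_z\ne\varnothing$.

Consequently,

$$
\bar\sigma_z+R(B_z)\ge\kappa(\rho)+\mathbf 1\{B_z\ne\varnothing\}\,d(\rho).
$$

We have $\mathbb P(B_z=\varnothing)=e^{-u}$. Conditioning on this event amounts to deleting the points of $\Pi$ in a fixed region, which cannot increase $d(\rho)$. The right-hand side therefore has mean at least $\mathbb E[\kappa(\rho)+(1-e^{-u})d(\rho)]$. Lemma 6 and (10) now give $\mathbb E_z\bar\sigma_z\ge c(1+u)-cu=c$. ∎

*Proof of Theorem 2.* Fix $\Pi$. The shares along any path sum to at most $H(0)=1$, and each depends only on the history so far. They thus define a randomized stopping time. By Lemma 2(i), the product totals of $(q_z)$ lie in $\mathcal Z$.

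Let $q_k$ be the sum of $q_z$ over the points of copy $k$. Over those points, $\prod_z(1-m_z)\ge(1-\widehat\alpha_k)^+$. Lemma 5 then shows that $(q_k)$ satisfies (4) for $\widehat\alpha$. By Lemma 3, the Mecke formula, and Lemma 7,

$$
\mathbb EF(\alpha)\ge\mathbb E\sum_kr_{i(k)}q_k=c\sum_or_{i(o)}\sum_hP(h)\psi_o(h).\qquad∎
$$

### 4.2 Sharpness

**Proposition 2.** *Theorem 2 fails for every $c>1/2$, however small the probabilities $a_i$ are required to be.*

*Proof.* With probability $a$, the customer visits one fixed product, then one of $n$ other products chosen uniformly, and then leaves. Otherwise her path is empty. Each product has a single option.

Give the first product $x=1$, claim $1-\delta$, and revenue $1$. Give each other product $x=\delta$, claim $\delta$, and revenue $1/\delta$. Let $y$ equal the mean claims. Then (2) holds and $\operatorname{val}(\psi)=a(2-\delta)$.

If $Z\sim\operatorname{Bin}(n,\delta)$ of the other options are active, then $F(\alpha)\le a\max\{1,Z/(n\delta)\}$. The mean of this bound tends to $a$ as $n\to\infty$. Now let $\delta\to0$. ∎

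This is a limit on the rounding step and is not a computational hardness result.

## 5. Online Policy and Performance Guarantees

### 5.1 Online Policy

We use the following result of ZLH (Lemma 6 and Propositions 6–7).

**Lemma 8 (Purchase–update coupling).** *Let rational $\alpha\in[0,1]^{\mathcal K}$ and $q\ge0$ satisfy the second condition in (4). Suppose at most one copy is sold, and copy $k$ is sold with probability $q_k$. After observing the outcome, one can sample in expected polynomial time a set $U$ containing the sold copy, if any. Averaged over the outcome, the events $\{k\in U\}$ are independent with probabilities $\alpha_k$.*

The policy first computes $(x,y)$ by Proposition 1. It then acts as follows in each period $t$.

1. Read $\alpha_t$ from the active options of the virtual calendars, and find an optimal solution $q$ of (4).
2. Using Lemma 2(ii), offer a random assortment whose purchase probabilities are the product totals of $q$.
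3. If product $i$ is bought, assign it to one of its copies $k$ with probability proportional to $q_k$.
4. Whether or not a sale occurs, sample $U$ by Lemma 8. Remove $I_t$ from the virtual calendar of every copy in $U$.

Minimizing the submodular function $A\mapsto1-\prod_{k\in A}(1-\alpha_k)-\sum_{k\in A}q_k$ separates the Hall constraints. Step 1 therefore takes polynomial time (Grötschel, Lovász, and Schrijver 1981). All random draws have rational probabilities and can be made exactly in expected polynomial time.

### 5.2 Approximation Guarantees

*Proof of Theorem 1.* We first check by induction that virtually free slots are physically free. If $q_k>0$, then $\alpha_{tk}>0$, so $I_t$ is virtually free on $k$ and hence physically free. Only products with such a copy are offered, and only such copies are assigned. The assigned copy belongs to $U$, so the invariant persists and the policy is feasible.

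Now condition on the preprocessing. By Lemma 8, the virtual calendars evolve as in Lemma 1. Given the calendars, period $t$ earns $F_t(\alpha_t)$ in expectation. Theorem 2 and Proposition 1 give

$$
V^\pi\ge c\,\mathbb E\sum_t\operatorname{val}(\psi_t)\ge c(1-4\eta)V^{\rm on}.
$$

Choosing $\eta\le\varepsilon/2$ proves both parts. ∎

**Remark 1 (A cheaper policy).** Steps 1–4 applied to an optimal solution of the sales-based program of ZLH already achieve $(e-1)/(2e-1)>0.387$.

To see this, let $\beta=1-1/e$ and retain each copy independently with probability $\beta\alpha_k/a_{i(k)}$. Offer the best subset of the products with a retained copy, and assign sales to retained copies. Since $1-\beta w\ge e^{-w}$ on $[0,1]$, Jensen's inequality over paths bounds the sales of any set $A$ by $1-\exp(-\sum_{k\in A}\alpha_k)$. Hence (4) holds.

Put $w_i=\sum_{o:\,i(o)=i}y_o/a_i$. Products are retained independently, with probabilities $\pi_i\ge1-e^{-\beta w_i}\ge\beta w_i/(1+\beta w_i)$. Theorem 2 of ZLH guarantees the fraction $\min_{i:\,w_i>0}\pi_i/(\pi_i+w_i(1-\pi_i))$ of the period's relaxation revenue. This is at least $\beta/(1+\beta)$.

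## 6. Conclusion

Constraining fractional sales on every customer path, and imposing the coupling conditions when the offer is chosen, raises the Markov chain guarantee from $0.316$ to $0.477$. For purchase probabilities up to $1/60$, the guarantee is $1/2-\varepsilon$, essentially the ratio known under MNL.

The main question left open is whether Theorem 2 holds with $c=1/2$ without that restriction. Since the policy solves (4) exactly, a positive answer would improve its guarantee with no change to the algorithm. Faster preprocessing and an extension to random request types also remain open.

# Electronic Companion

## Appendix A. Proofs of Results in Section 3

### A.1 Proof of Lemma 2

For (i), take $f_v$ to be the expected number of visits to $v$ strictly before stopping.

For (ii), transience makes the set of feasible pairs $(\zeta,f)$ a polytope. At a vertex, let $V^+=\{v:\zeta_v+f_v>0\}$. The columns of the positive variables are linearly independent and supported on $V^+$. Hence exactly one of $\zeta_v,f_v$ is positive for each $v\in V^+$, and the equations force $\zeta=\phi(\operatorname{supp}\zeta)$. The algorithmic form of Carathéodory's theorem gives the decomposition.

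For (iii), it suffices by (ii) to take $\zeta=\phi(S)$. The left-hand side is then the probability that the chain enters $S$ and the suffix from that time satisfies $\mathcal E$. This event implies $\mathcal E$. ∎

### A.2 Proof of Proposition 1

*Step 1: Every round gives an upper bound.* Fix the earlier samples and any online policy, with induced flow $(x,y)$. Let $\zeta_{to}(v)$ be the probability that the period-$t$ purchase occurs at augmented state $v$ and is served from option $o$.

The purchase time is a randomized stopping time, so $\sum_o\zeta_{to}\in\mathcal Z_t^j$. The event that $o=(k,J)$ describes a maximal free interval has probability $x_{to}$ and is independent of the current path. Given this event, the time of a sale from $o$ is also a randomized stopping time. Thus (3) holds, and every round has value at least $V^{\rm on}$.

*Step 2: Construct claims for one round.* Fix a period and the samples before round $j$. Let $\pi_{oS}(h)$ be the probability that, among the pairs other than $(o,S)$ whose sets are entered along $h$, none is sampled in round $j$. Define

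$$
\psi^j_o(h)=\sum_S\mu_{oS}\,\pi_{oS}(h)\,\mathbf 1\{h\text{ first enters }S\text{ at its last step}\}.
$$

These claims sum to at most $x_o^j$ along any path.

Let $\tau_S$ denote the entrance time of $S$, and put $\zeta=\sum_o\zeta_o$. By the strong Markov property and Lemma 2(iii),

$$
\sum_{o',S'}\mu_{o'S'}\,\mathbb P(\tau_{S'}\le\tau_S<\infty)\le\sum_v\zeta_v\mathbb P_v(\tau_S<\infty)\le\mathbb P(\tau_S<\infty).
$$

Since $\sum_S\mu_{oS}\mathbb P(\tau_S<\infty)=y_o^j$, a union bound on $1-\pi_{oS}(h)$ yields

$$
(1-\eta)y_o^j\le\sum_hP(h)\psi_o^j(h)\le y_o^j. \tag{11}
$$

On a fixed path, the events "$(o,S)$ is sampled and is entered strictly before every other sampled pair" are disjoint. Therefore

$$
\eta\sum_o\sum_{h'\preceq h}\psi_o^j(h')\le\mathbb P(\text{bit }j\text{ equals one after }h\mid\text{earlier rounds}). \tag{12}
$$

Let $\bar\psi$ be the average of $\psi^1,\dots,\psi^K$, and define the load $\Lambda(h)=\sum_o\sum_{h'\preceq h}\bar\psi_o(h')$. The load is nondecreasing along a path and is at most $1/\eta$.

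*Step 3: Overloads are rare.* Fix a product $i$ with $a_i>0$. Independently of the sampling, draw a path $\gamma$ conditioned to visit $i$. Let $h^*$ be its history at the last visit to $i$, and let $\xi_j$ be bit $j$ after $h^*$. Let $\mathcal G_j$ record all samples in the first $j$ rounds.

Fix $\mathcal G_{j-1}$ and a round-$j$ state $v$ with product $i$. The event $\mathcal E$ that the last visit to $i$ occurs at $v$ satisfies the hypothesis of Lemma 2(iii). For an unconditioned path, the probability that $\mathcal E$ holds and a set sampled in round $j$ is entered by that last visit is at most

$$
\eta\sum_{v'}\zeta_{v'}\mathbb P_{v'}(\mathcal E)\le\eta\,\mathbb P(\mathcal E).
$$

The state $v$ records $\xi_1,\dots,\xi_{j-1}$, so $\mathbb E[\xi_j\mid\mathcal G_{j-1},\xi_1,\dots,\xi_{j-1}]\le\eta$.

Put $\bar\xi_j=\mathbb E[\xi_j\mid\mathcal G_{j-1},\gamma]$. The Azuma–Hoeffding inequality, applied once in each of these two filtrations, gives

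$$
\mathbb P\Big(\sum_j\xi_j\ge\eta K+\eta^2K\Big)\le e^{-2\eta^4K},\qquad
\mathbb P\Big(\sum_j(\bar\xi_j-\xi_j)\ge\eta^2K\Big)\le e^{-2\eta^4K}.
$$

By (12), $\Lambda(h^*)\le\sum_j\bar\xi_j/(\eta K)$. The choice of $K$ now gives

$$
\mathbb P\big(\Lambda(h^*)>1+2\eta\big)\le2e^{-2\eta^4K}\le\frac{\eta^2}{TM}. \tag{13}
$$

*Step 4: Remove the overloads.* Delete all claims at histories with $\Lambda(h)>1+2\eta$, and divide the rest by $1+2\eta$. The result satisfies (2) for the averaged flow.

A claim at product $i$ is deleted on a path only if $\Lambda(h^*)>1+2\eta$, and the claims on a path total at most $1/\eta$. By (13), the expected value deleted at product $i$ in period $t$ is at most $r_{ti}a_{ti}\,\eta/(TM)$. Offering $\{i\}$ in period $t$ and nothing in other periods shows that $r_{ti}a_{ti}\le V^{\rm on}$. The total expected deletion is therefore at most $\eta V^{\rm on}$.

By Step 1 and (11), the expected remaining value is at least

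$$
\frac{1-2\eta}{1+2\eta}V^{\rm on}\ge(1-4\eta)V^{\rm on}.\qquad∎
$$

## Appendix B. Proofs of Results in Section 4

### B.1 Proof of Lemma 5

*Step 1: Reduce to symmetric polynomials.* Label each path claimed by $A$ with a claiming point of $A$ of least congestion. Let $w_z$ be the probability of label $z$. Write

$$
C=\sum_zw_z\le1,\qquad G=\prod_z(1-w_z),
$$

and let $W_n$ be the $n$th elementary symmetric polynomial in $(w_z)$.

Let $\mathcal B$ be the set of paths claimed by at least two points of $A$, and let $b$ be its probability. Then $\sum_{z\in A}(m_z-w_z)\ge b$. Since $1-m_z\le(1-w_z)e^{-(m_z-w_z)}$, it suffices to prove

$$
\sum_{z\in A}q_z\le1-Ge^{-b}. \tag{14}
$$

Order the labeled paths by decreasing rank of their labels. Break ties using an independent uniform variable attached to each path. Let $\tau(\gamma)$ be the probability mass of labeled paths preceding $\gamma$, and let $\ell(\gamma)\le\tau(\gamma)$ be the mass of those with a different label.

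The congestion of the label of $\gamma$ is at least $\ell(\gamma)$. Since $\kappa$ and $H$ are nonincreasing, Lemma 4(ii) gives

$$
\sum_{z\in A}q_z\le\int\kappa(\ell)+\int_{\mathcal B}d(\ell), \tag{15}
$$

where integrals are over labeled paths. The position $\tau$ is distributed as Lebesgue measure on $[0,C]$. Moreover,

$$
\int\ell=W_2,\qquad\int\ell^2\le2W_3+W_2\max_zw_z. \tag{16}
$$

Indeed, ordered pairs with distinct labels have mass $2W_2$, and a specified member comes last in half of them. Ordered triples with distinct labels have mass $6W_3$, and a specified member comes last in a third of them. Triples whose two earlier members share a label contribute at most $\max_zw_z\int\ell$.

We also use the Bonferroni inequalities

$$
G\le1-C+W_2,\qquad G\le1-C+W_2-W_3+W_4. \tag{17}
$$

*Step 2: An auxiliary inequality.* We claim that

$$
9G\le9-8C+5W_2. \tag{18}
$$

Fix $C>0$ and minimize the right-hand side minus the left. When the sum of two coordinates is fixed, this difference is affine in their product. A minimizer with the fewest positive coordinates therefore has $n$ positive coordinates, all equal to some $w$.

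Put $D=(n-1)w$. By (17), the difference divided by $C$ is at least

$$
1-2D+\tfrac32D(D-w)\Big(1-\frac{D-2w}{4}\Big). \tag{19}
$$

If $n\le2$, the last term vanishes and $D\le1/2$. If $n\ge3$, then $w\le\min\{D/2,1-D\}$, and (19) is decreasing in $w$ for fixed $D$.

- For $D\le2/3$, substituting $w=D/2$ gives $(1-\frac32D)(1-\frac12D)\ge0$.
- For $D\ge2/3$, substituting $w=1-D$ gives $(2D-1)\big(\frac98D(2-D)-1\big)\ge0$.

This proves (18).

*Step 3: The functions (5).* Put $Y=W_2+\frac85(1-C)$ and $\beta=b-b^2/2$. By (17) and (18), $9G\le\min\{9Y,1+5Y\}$. By (16) and $\ell\le\tau$, we have $\int_{\mathcal B}\ell\le\min\{Y,\beta\}$. In view of (15), inequality (14) follows if

$$
\Psi(Y):=1+5Y-b-\min\{Y,\beta\}-\min\{9Y,1+5Y\}e^{-b}\ge0\qquad(Y\ge0).
$$

The function $\Psi$ is piecewise linear with breakpoints $\beta$ and $1/4$, and it is nondecreasing beyond them. Since $\Psi(0)=1-b\ge0$, only the breakpoints need checking. We use $e^{-b}\le1-\beta$. Let $b_0=1-1/\sqrt2<0.3$, the value of $b$ at which $\beta=1/4$.

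For $b\le b_0$,

$$
\Psi(\beta)\ge1-b-5\beta+9\beta^2\ge0.7-\tfrac{25}{36}>0,\qquad
\Psi(\tfrac14)\ge\tfrac54\beta-b=b\big(\tfrac14-\tfrac58b\big)\ge0.
$$

For $b\ge b_0$, the value $\Psi(\frac14)=\frac94(1-e^{-b})-b-\frac14$ is concave in $b$ and nonnegative at both $b_0$ and $1$. Also $\Psi(\beta)\ge5\beta^2-b$. This is nonnegative because $5\beta^2/b=5b(1-b/2)^2$ is log-concave and exceeds one at both $b_0$ and $1$.

*Step 4: The functions (6).* Now $w_z\le m_z\le1/60$. Put $G'=1-C+W_2-\frac34W_3$. By (16),

$$
\int\kappa(\ell)\le C-\tfrac{161}{160}W_2+\tfrac38\big(2W_3+\tfrac1{60}W_2\big)=1-G'.
$$

Since $W_4\le W_3/4$, (17) gives $G\le G'$. Since $W_3\le W_2/3$ and $2W_2\ge C^2-C/60$,

$$
G'\ge1-C+\tfrac38\big(C^2-C/60\big)\ge\tfrac{59}{160},
$$

as the middle expression decreases on $[0,1]$.

Next, $d\le1/4$ and $\int_0^1d=5/24$, so $\int_{\mathcal B}d(\ell)\le\min\{b/4,5/24\}$. Because $\frac{59}{160}(1-e^{-5/6})>0.2084>\frac5{24}$, concavity and monotonicity of $1-e^{-b}$ give

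$$
\min\{b/4,5/24\}\le G'(1-e^{-b}).
$$

The right-hand side of (15) is thus at most $1-G'e^{-b}\le1-Ge^{-b}$. ∎

### B.2 Proof of Lemma 6

Write $s=1-u$, $g=1-e^{-s}$, and $v=1-e^{-u}$. Let $Z_\gamma$ be the set of potential points claiming $\gamma$ with rank at least $u$. Its measure satisfies $|Z_\gamma|\le s$, so $\mathbb E\rho\le g$.

*The functions (5).* Linearity gives

$$
9\,\mathbb E[\kappa(\rho)+vd(\rho)]\ge8+v-(5-v)g=5+e^{-1}+4e^{-s}-2e^{s-1}.
$$

On $[0,1]$, we have $e^{-s}\ge1-s+s^2/2-s^3/6$ and $e^s\le1+s+s^2/2+s^3/4$. After subtracting $9c(1+u)=4.2975(2-s)$, what remains is at least

$$
0.037-0.439s+1.632s^2-0.851s^3.
$$

For $s\le0.35$, this is at least $0.037-0.439s+1.334s^2$, whose discriminant is negative. For $s\in[0.35,1]$, the concave function $1.632s-0.851s^2$ exceeds $0.439$ at both endpoints. The expression is therefore positive on $[0,1]$.

*The functions (6).* The events that $\Pi$ meets $Z_\gamma$ and that $\Pi$ meets $Z_{\gamma'}$ have covariance

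$$
e^{-|Z_\gamma\cup Z_{\gamma'}|}-e^{-|Z_\gamma|-|Z_{\gamma'}|}\le|Z_\gamma\cap Z_{\gamma'}|.
$$

Averaging over independent $\gamma,\gamma'$ and using $m_z\le1/60$ gives $\operatorname{Var}\rho\le s/60$.

Since $d(\rho)\ge\rho-\rho^2$,

$$
1-\kappa(\rho)-vd(\rho)\le\big(\tfrac{161}{160}-v\big)\rho+\big(v-\tfrac38\big)\rho^2.
$$

This quadratic is increasing on $[0,1]$. Taking expectations and using $v(1-g)=1-g-e^{-1}$, we obtain

$$
1-\mathbb E[\kappa(\rho)+vd(\rho)]\le\frac ge+\frac58g^2+\frac g{160}+\Big(v-\frac38\Big)^+\frac s{60}.
$$

Now $v-\frac38\le\frac58-(1+s)/e\le0.26(1-s/2)$ and $s(1-s/2)\le g$. The right-hand side is therefore at most $g(0.3785+0.625g)$.

Finally, $s/g=-\ln(1-g)/g$ is convex in $g$. Its tangent at $g=1/2$ gives $s\ge g(0.7725+1.2274g)$. Since $g\le1-1/e<0.64$, it follows that $g(0.3785+0.625g)\le s/2$. Hence

$$
\mathbb E[\kappa(\rho)+vd(\rho)]\ge1-\frac s2=\frac{1+u}{2}.\qquad∎
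$$
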